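\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{defn}[proposition]{Definition}

\newcommand{\BMM}{{\sf BMM}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\crit}{{\rm crit}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\Hull}{{\rm Hull}}
\newcommand{\Ult}{{\rm Ult}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\done}[1]{\hfill $\square$ (#1)\par\bigskip}

\begin{document}

\begin{center}
{\Large \bf Bounded Martin's Maximum does not imply $\psi_{\rm AC}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
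\end{center}

\begin{abstract}
\noindent
We show that, relative to a Woodin cardinal, Bounded Martin's Maximum ($\BMM$) is consistent with the existence of a function from $\omega_1$ to $\omega_1$ which dominates every canonical function on a club. In particular, $\BMM$ implies neither club bounding nor Woodin's principle $\psi_{\rm AC}$.
\end{abstract}

\section{Introduction.}

Woodin has shown that $\BMM$ implies $\psi_{\rm AC}$, provided that there is a measurable cardinal or the nonstationary ideal on $\omega_1$ is precipitous \cite[\S 10.3]{Wo}. Asper\'o and Welch \cite{AW} weakened the measurable cardinal to an Erd\H{o}s type property. They also showed that $\psi_{\rm AC}$ implies {\em club bounding}, the statement that every $f\colon\omega_1\to\omega_1$ is bounded on a club by a canonical function. Todorcevic \cite{To} derived $2^{\aleph_0}=\aleph_2$ from $\BMM$ alone, by a different coding, and Asper\'o \cite{As} derived club bounding from a strengthening of $\BMM$. It remained open whether the extra hypothesis can be removed from Woodin's theorem (cf.~\cite{Mo}). We show that it cannot, even if we only ask for club bounding.

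\begin{thm}\label{main}
Suppose that there is a Woodin cardinal. Then there is a transitive model of $\ZFC+\BMM$ with a function $f\colon\omega_1\to\omega_1$ such that for every ordinal $\theta\geq\omega_1$, club many countable $X\subset\theta$ satisfy
$$\otp(X)<f(X\cap\omega_1).$$
\end{thm}

Taking $\theta<\omega_2$, we see that $f$ dominates each canonical function on a club. So club bounding, the weak Chang conjecture and $\psi_{\rm AC}$ all fail in this model. In the terminology of \cite{SV}, $f$ is a collapsing function for every $\theta$.

The idea comes from Schindler \cite{Sch}. His function $f_a$ sends $\nu$ to the level at which a certain core model sees that $\nu$ is countable. The collapse of a countable hull whose $\omega_1$ is $\nu$ is an initial segment of that model, so its height is at most $f_a(\nu)$. Schindler lowers $f_a$ by stationary preserving forcing and thereby contradicts $\BMM$. We use a bound of the same kind to protect a function against all stationary preserving forcings. In place of one model for each $\nu$ we allow a family of iterates of one mouse, and we force that almost every hull is an initial segment of one of them. The heights of these iterates are still bounded, and the family is rich enough to let us force $\BMM$. The key lemma is Lemma \ref{key}.

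Several tools are borrowed. Lemma \ref{bound} is modelled on Woodin's boundedness lemma for generic iterations \cite{Wo}, and Lemma \ref{compare} on the phalanx arguments of \cite{St} and \cite{AL}. Lemma \ref{prikry} is a case of Magidor's Prikry lemma \cite{Ma}, \cite[\S 6]{Gi}. The fusion in Claim 5 follows Shelah's proof for semiproper iterations \cite{Sh}.

\section{The bound.}

Premice are Friedman--Jensen premice, as in \cite{AL} and \cite{Ze}. We write $o(P)$ for the height of $P$, and $\lambda(E)$ for the image of $\crit(E)$ under the ultrapower map of $E$. A cardinal is {\em ${<}\tau$-strong} in a premouse if it is the critical point of extenders on the sequence with indices cofinal in $\tau$.

Fix a countable, fully iterable premouse $K\models\ZFC$ and $\kappa\in K$ such that:
\begin{itemize}
\item[(K1)] $\kappa$ is the largest inaccessible cardinal of $K$;
\item[(K2)] in $K$, $\kappa$ is the least inaccessible limit of strong cardinals;
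\item[(K3)] no extender on the sequence of $K$ has a critical point $\mu$ which is a limit of ${<}\mu$-strong cardinals.
\end{itemize}
To get $K$, take the least mouse in which (K3) fails, say at $\mu$. Let $\kappa$ be its least inaccessible limit of ${<}\mu$-strong cardinals, and cut it at the next inaccessible. The Woodin cardinal is used only to see that this mouse exists. We shall need the following, which is \cite[Corollary 1.3]{AL}.

\medskip
{\bf Fact.} Let $M$ be an iterable premouse no level of which is a model of $\ZFC$ with a Woodin cardinal. If $M$ has a top extender with critical point $\mu$, and $\tau\in(\mu^{+M},\rho_1(M)]$ is a cardinal of $M$, then $\mu$ is ${<}\tau$-strong in $M$.
\medskip

From now on $\omega_1$ means $\omega_1^K$, and $\theta,\chi,\Omega$ denote regular cardinals of $K$ above $\kappa$. Thus $K|\theta=H_\theta^K$. If $Q\equiv K|\chi$, then $\kappa^Q$ is the largest inaccessible of $Q$. A {\em base model} is the transitive collapse of $\Hull^{K|\chi}(\emptyset)$, for some $\chi$.

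\begin{defn}
We define marked iterations by recursion. Let $Q\equiv K|\chi$ be countable and transitive. A {\em marked iteration} of $Q$ is a countable sequence $I=((\xi_i,J_i,F_i)\colon i<\ell)$ with models $Q_i$, $i\leq\ell$, and maps $k_{ij}$. Here $Q_0=Q$, direct limits are taken at limit stages, and $Q_i$ is transitive for $i<\ell$. Setting $\mu_i=\crit(F_i)$ and $\lambda_i=k_{i,i+1}(\mu_i)$, we require:
\begin{itemize}
\item[(a)] $\mu_i>\sup_{j<i}\lambda_j$;
\item[(b)] $\xi_i$ is an ordinal of $Q_i$, and $J_i$ is a marked iteration of $Q_i$ which is above $\mu_i$, is bounded by $\xi_i$, and has a transitive last model;
\item[(c)] $F_i=E|\eta$, where $E$ is a total extender on the sequence of the last model of $J_i$ and $\mu_i<\eta\leq\lambda(E)$, and $Q_{i+1}=\Ult(Q_i,F_i)$.
\end{itemize}
We say that $I$ is {\em above} $\eta$ if $\mu_i>\eta$ for all $i$, and {\em bounded by} $\xi$ if $\xi_i<k_{0i}(\xi)$ for all $i$. We write $Q^I=Q_\ell$, $k^I=k_{0\ell}$, and $|I|=\sum_{i<\ell}(|J_i|+1)$.
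\end{defn}

\begin{lemma}\label{real}
Let $\rho\colon Q\to K|\chi$ be elementary and $\eta\in Q$. Suppose that $\ran(\rho)\subset Y\in K$, where $|Y|^K$ is less than every measurable of $K$ above $\rho(\eta)$. Let $I$ be a marked iteration of $Q$ above $\eta$ with $|I|<\omega_1$. Then there is an elementary $\rho'\colon Q^I\to K|\chi$ with $\rho'\circ k^I=\rho$. If $\rho$ and $I$ are countable in $K$, then we may take $\rho'\in K$.
\end{lemma}

{\sc Proof.} Let $g$ be ${\rm Col}(\omega,|Y|)$-generic over $K$; in the last case of the lemma no $g$ is needed. Total extenders with critical point above $|Y|$ are countably complete in $K[g]$. So $K[g]$ has a continuous chain $(Y_\zeta\colon\zeta<\omega_1)$ of countable elementary substructures of $K|\chi$, with $\ran(\rho)\subset Y_0$, such that for every such extender $E\in Y_\zeta$ there is a map $e\colon Y_\zeta\cap\lambda(E)\to Y_{\zeta+1}$ with
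$$a\in E(A)\ \Rightarrow\ e''a\in A\qquad(A\in Y_\zeta,\ a\in[Y_\zeta\cap\lambda(E)]^{<\omega}).$$
We show by induction on $|I|$ that if $\ran(\rho)\subset Y_\zeta$, then there is a $\rho'$ with range in $Y_{\zeta+|I|}$. We build commuting maps $\rho_i\colon Q_i\to K|\chi$, taking unions at limits. Given $\rho_i$, the induction hypothesis gives $\rho^*\colon Q^{J_i}\to K|\chi$, which agrees with $\rho_i$ on ${\cal P}(\mu_i)$. Let $E$ be as in (c), and let $e$ be the map for $\rho^*(E)$ at the current point of the chain. Set $\rho_{i+1}([a,h])=\rho_i(h)(e''\rho^*(a))$. \done{Lemma \ref{real}}

\begin{lemma}\label{bound}
There is a function $b\in K$ which assigns to each base model $N$ an ordinal $b(N)<\omega_1$ such that $o(Q^I)<b(N)$ for every marked iteration $I$ of $N$.
\end{lemma}

{\sc Proof.} Work in $K$, and fix $\chi$ such that $N$ embeds into $K|\chi$. Let ${\mathfrak A}$ be a countable $\omega$-model of $\ZFC^-$ with $N$ in its well-founded part. We claim that every marked iteration of $N$ in the sense of ${\mathfrak A}$ really is one. Its last model is then well-founded by Lemma \ref{real}. So the heights of these last models, as ${\mathfrak A}$ varies, form a $\Sigma^1_1(N)$ set of well-orders and have a countable bound. That this is a bound is a $\Pi^1_1$ statement, so it also holds outside $K$.

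Suppose that the claim fails. Choose $Q$ in the well-founded part of ${\mathfrak A}$, an elementary $\rho\colon Q\to K|\chi$, and $\xi\leq o(Q)$ such that some ${\mathfrak A}$-iteration $I$ of $Q$ bounded by $\xi$ is not a real one. Do so with $\rho(\xi)$ least, where $\rho(o(Q))=\chi$. If $I\rest i$ is real, then Lemma \ref{real} gives $\rho_i\colon Q_i\to K|\chi$ with $\rho_i(\xi_i)<\rho(\xi)$, so $J_i$ is real. Hence $I\rest i$ is real for all standard $i$, and $I$ has nonstandard length.

Let $\ell$ be the height of the well-founded part of ${\mathfrak A}$. The direct limit $Q_\ell$ of $(Q_i\colon i<\ell)$ is well-founded by Lemma \ref{real}, and $\ell=\sup_{i<\ell}\mu_i\leq\kappa^{Q_\ell}$. So there are $i_0$ and ordinals $\alpha_i$, $i_0\leq i<\ell$, with $k_{i\ell}(\alpha_i)=\ell$. We have $\alpha_i\geq\mu_i$, since otherwise $\alpha_i$ would never be moved again.

For each $x<\alpha_i$ there is a standard $j>i$ with $k_{ij}(x)<\mu_j$. Let $c(i)$ be the supremum, over $x<\alpha_i$, of the least such $j$. It is computed in ${\mathfrak A}$, so it is standard. For the same reason $\gamma=\sup_n c^n(i_0)$ is standard. Every $x<\alpha_\gamma$ has a preimage at some stage $c^n(i_0)$, and is therefore less than $\mu_{c^{n+1}(i_0)}$. By (a), $\alpha_\gamma\leq\sup_{j<\gamma}\mu_j<\mu_\gamma$, a contradiction. \done{Lemma \ref{bound}}

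The next lemma corresponds to the Subclaim of \cite{Sch}.

\begin{lemma}\label{compare}
Let $\pi\colon P\to K|\theta$ be elementary, with $P$ transitive, and let $\bar\kappa=\kappa^P$. Let $Q=Q^I$, where $I$ is a marked iteration of a base model $N$ and $\lambda_i\leq\bar\kappa$ for all $i$. Suppose that for each $\alpha<\bar\kappa$ there is an elementary $\rho_\alpha\colon Q\to K|\chi_\alpha$ which agrees with $\pi$ on $P|\alpha$. Then $P\unlhd Q$.
\end{lemma}

{\sc Proof.} We have $P|\bar\kappa=Q|\bar\kappa$, and $\bar\kappa$ is a limit cardinal of both models. We first show:
\begin{quote}
(1) If $\mu<\bar\kappa$ is ${<}\bar\kappa$-strong in $Q$, then $\mu$ and all its subsets in $Q$ belong to $\Hull^Q(\mu)$.
\end{quote}
By (K3), the ${<}\mu_i$-strong cardinals of $Q_i$ are bounded in $\mu_i$. So $Q_{i+1}$ has no ${<}\lambda_i$-strong cardinal in $[\mu_i,\lambda_i)$, and hence $\mu\notin[\mu_i,\lambda_i)$. Let $i$ be least with $\mu_i>\mu$, or the length of $I$ if there is none. Then $\lambda_j\leq\mu$ for $j<i$. As $N$ is pointwise definable, $Q_i=\Hull^{Q_i}(\mu)$. The map from $Q_i$ to $Q$ fixes $\mu$ and its subsets and adds none. This proves (1).

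Consider the phalanx $(Q,P,\bar\kappa)$, in which extenders with critical point below $\bar\kappa$ are applied to $Q$. It is iterable, because trees on it can be copied to normal trees on $K$. We use $\pi$ for $P$. Whenever an extender with critical point $\mu<\bar\kappa$ is applied to $Q$, we apply its copy to $K$ and use the shift lemma with some $\rho_\alpha$, $\alpha>\mu^{+P}$. It does no harm that $\alpha$ varies, since a branch leaves $Q$ only once.

Compare the phalanx with $Q$. Let ${\cal T}$ and ${\cal U}$ be the two trees, with last models $R$ and $S$. All extenders used have index above $\bar\kappa$, so every real definable over a model of either tree lies in $P$. The theory of $N$ is not in $P$, as it codes $N$ and $\omega_1^N=\omega_1^P$. Therefore:
\begin{quote}
(2) No model of either tree has a proper initial segment which is elementarily equivalent to $N$.
\end{quote}
The main branch of ${\cal T}$ does not drop. Otherwise $R$ is not sound, the main branch of ${\cal U}$ does not drop, and $N\equiv S\lhd R$, contrary to (2).

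Suppose that the main branch of ${\cal T}$ starts at $Q$. Then $R\equiv N$. By (2), $S\unlhd R$. So the main branch of ${\cal U}$ does not drop, and $S=R$ by (2) again. Let $\mu<\bar\kappa$ be the least ordinal moved by either branch embedding from $Q$ to $R$. By the Fact, $\mu$ is ${<}\bar\kappa$-strong. The two embeddings are elementary, so they agree on $\Hull^Q(\mu)$. By (1), both have critical point $\mu$ and they agree on ${\cal P}(\mu)\cap Q$. Thus the first extenders used on the two branches are compatible, which is impossible in a comparison.

So the main branch of ${\cal T}$ starts at $P$. By (K1) and (K3), no extender with critical point $\geq\bar\kappa$ can be applied to $P$ without dropping. Hence ${\cal T}$ is trivial, and $P\unlhd S$ by (2). Suppose that ${\cal U}$ has a first extender $F$. Then $\lambda(F)\geq\bar\kappa$ is inaccessible in $P$, so $\lambda(F)=\bar\kappa$. But $\bar\kappa$ is a limit of ${<}\bar\kappa$-strong cardinals, and by elementarity $\crit(F)$ violates (K3). So ${\cal U}$ is trivial and $P\unlhd Q$. \done{Lemma \ref{compare}}

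\section{The proof.}

Let $(\sigma_\gamma\colon\gamma<\kappa)$ enumerate the strong cardinals of $K$. Put
$$\delta_\gamma=\sup(\{\omega_1\}\cup\{\sigma_\beta\colon\beta<\gamma\}),\qquad \varepsilon_\gamma=\delta_\gamma^{+\omega},\qquad K_\gamma=K|\sigma_\gamma^+,$$
all computed in $K$. By (K3), $\varepsilon_\gamma<\sigma_\gamma$.

We shall choose, in $K$, a $\sigma_\gamma$-complete ultrafilter $U_\gamma$ on $K|\sigma_\gamma$ for each $\gamma$. A condition in the Magidor product $\bM[\alpha,\beta)$ assigns to each $\gamma\in[\alpha,\beta)$ either a set in $U_\gamma$ or a point of $K|\sigma_\gamma$. There are only finitely many points, and they form the {\em stem}. An extension shrinks the sets and may replace finitely many of them by one of their elements. It is {\em direct} if the stem is unchanged. The generic object is a sequence of points $\vec t=(t_\gamma)$.

\begin{lemma}\label{prikry}
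Work in $K$, or in an extension by a forcing of size less than $\sigma_\alpha$. Let $\dot x$ be an $\bM[\alpha,\beta)$-name for an ordinal.
\begin{itemize}
\item[(a)] There is a stemless $c$ such that for all $\gamma\in[\alpha,\beta)$ and $d\in\bM[\alpha,\gamma)$, if $d\conc c'$ decides $\dot x$ for some stemless $c'$, then so does $d\conc c\rest[\gamma,\beta)$.
\item[(b)] If $\dot x$ is forced to be below a fixed $\mu<\sigma_\alpha$, then every condition has a direct extension deciding $\dot x$. If $\dot x$ is forced to be below $\kappa$, then every condition has a direct extension forcing a bound below $\kappa$.
\end{itemize}
\end{lemma}

{\sc Proof.} (a) Choose a $c'$ for each $d$ that has one, and intersect, using $|\bM[\alpha,\gamma)|<\sigma_\gamma$.

(b) We may delete the coordinates in the stem. Call a condition settled if it decides, respectively bounds, $\dot x$. Get $c$ below the given condition as in (a), for ``settled''. Shrink each $c(\gamma)$ so that, for every $d\in\bM[\alpha,\gamma)$, the following do not depend on $t\in c(\gamma)$: whether some stemless tail settles $d\conc t$ and, in the first case, the value decided. Take a settled extension of $c$ with a stem of least size. If the stem has a top coordinate $\gamma$, and $d$ is the part below $\gamma$, then $d\conc c\rest[\gamma,\beta)$ is settled too. (In the second case we use that $\kappa$ is regular.) So the stem is empty. \done{Lemma \ref{prikry}}

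Direct extension is ${<}\sigma_\alpha$-closed. So $\bM[\alpha,\beta)$ adds no bounded subsets of $\sigma_\alpha$, and $\kappa$ remains inaccessible in $K[\vec t\,]$.

Our model will be $W=K[\vec t\,][G]$. Here $\vec t$ is $\bM[0,\kappa)$-generic, and $G$ is generic for a revised countable support iteration $(\bP_\gamma\colon\gamma\leq\kappa)$ with iterands $R'_\gamma*\bS_\gamma$. We shall have $\bP_\gamma\in K[\vec t\rest\gamma]$. We write
$$W_\gamma=K[\vec t\rest\gamma][G_\gamma]=K[\Gamma_\gamma],$$
where $\Gamma_\gamma$ is generic for $\bA_\gamma=\bM[0,\gamma)*\dot\bP_\gamma\in K|\varepsilon_\gamma$. The forcing $\bS_\beta$ will add a club $C_\beta\subset\omega_1$ and triples $(Y^\beta_\nu,I^\beta_\nu,\xi^\beta_\nu)$ for $\nu\in C_\beta$. The $Y^\beta_\nu$ will form a continuous chain of countable sets with union $K_\beta$. Suppose that all this has been defined below $\gamma$.

Let $Y$ be a countable elementary substructure of $K_\gamma$ or of some $K|\theta$, and let $\nu=Y\cap\omega_1$. We write $\pi_Y\colon\bar Y\to Y$ for the inverse of the collapse, and $\alpha^Y=\otp(Y\cap\alpha)$. An elementary $\rho\colon Q\to K|\chi$ {\em matches} $Y$ if
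$$\ran(\rho)\cap K|\eta=Y\cap K|\eta,\qquad\mbox{where }\eta=\sup(Y\cap\kappa).$$
We say that $Y$ {\em obeys} $\beta$ if $\nu\in C_\beta$ and $Y\cap K_\beta=Y^\beta_\nu$.

\begin{defn}
Work in $W_\gamma$ or in a generic extension of it, and let $\gamma\in Y$. We say that $I$ {\em fits} $Y$ at $\gamma$ if:
\begin{itemize}
\item[(F1)] $I$ is a marked iteration of a base model, and some elementary $\rho\colon Q^I\to K|\chi$ matches $Y$;
\item[(F2)] $\lambda_i\leq\sigma_\gamma^Y$ for all $i$;
\item[(F3)] for each $\beta\in Y\cap\gamma$, $Y$ obeys $\beta$ and $I=I^\beta_\nu\conc J$, where $J$ is above $\sigma_\beta^Y$ and bounded by $\xi^\beta_\nu$.
\end{itemize}
If $Y\prec K|\theta$, then $(Y,I)$ is {\em ready} at $\gamma$ if $I$ fits $Y$ at $\gamma$ and
\begin{itemize}
\item[(F4)] $\theta^Y\leq k^J(\xi^\beta_\nu)$ for all $\beta$ and $J$ as in {\rm (F3)}.
\end{itemize}
It is {\em good} at $\gamma$ if, in addition, $\lambda_i\leq\delta_\gamma^Y$ for all $i$.

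A set $B\subset\omega_1$ is {\em $\gamma$-positive} if for every $\theta$, stationarily many countable $Y\prec K|\theta$ have $Y\cap\omega_1\in B$ and belong to a pair which is good at $\gamma$. It is {\em weakly $\gamma$-positive} if this holds with ``ready'' for ``good''. A forcing in $W_\gamma$ is {\em safe} if it forces every $\gamma$-positive $B\in W_\gamma$ to be weakly $\gamma$-positive.
\end{defn}

If $(Y,I)$ is good or ready and $\theta'\in Y$, then so is $(Y\cap K|\theta',I)$. Hence it suffices to check positivity for unboundedly many $\theta$. Lemma \ref{compare} gives:
\begin{quote}
(3) If $\theta\in X\prec K|\Omega$ and $I$ fits $X\cap K|\theta$, then $\bar X\unlhd Q^I$. In particular, $\theta^X$ is an ordinal of $Q^I$.
\end{quote}

\begin{defn}\label{adm}
Work in $W_\gamma$. Let $R\in H_\chi$ be a forcing, $r\in R$ and $a\in K|\chi$. For countable $y\subset K_\gamma$, a marked iteration $I$ and an ordinal $\xi\in Q^I$, let $(\star)_{r,\chi,a}(y,I,\xi)$ say that some $q\leq r$ forces the following.
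\begin{quote}
There is a countable $\cZ\prec(H_\chi,\in,K|\chi)$, containing $a$, $\Gamma_\gamma$ and the $R$-generic filter, such that $Z=\cZ\cap K$ satisfies $Z\cap K_\gamma=y$ and $\bar Z\unlhd Q^J$, for some marked iteration $J$ of $Q^I$ which is above $\sigma_\gamma^y$ and bounded by $\xi$.
\end{quote}
We call $(R,\theta)$ {\em admissible} if for all such $r,\chi,a$ there is a club of countable $Y\prec K|\theta$ such that $(\star)_{r,\chi,a}(Y\cap K_\gamma,I,\theta^Y)$ holds whenever $(Y,I)$ is good at $\gamma$.
\end{defn}

Admissibility is preserved when $\theta$ is increased. The trivial forcing is admissible, by (3), with $J$ empty.

We can now define stage $\gamma$. A bookkeeping function in $K$ provides a $\Sigma_1$ formula $\varphi$ and a name for a set $A\subset\omega_1$ in $W_\gamma$. Every such pair is considered at unboundedly many stages. We write $\varphi(A)$ for $H_{\omega_2}\models\varphi(A)$.

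Choose an $\bA_\gamma$-name $\dot R_\gamma$ and $\theta_\gamma$ such that the following is forced: $(R_\gamma,\theta_\gamma)$ is admissible; $R_\gamma$ forces $\varphi(A)$, if any admissible forcing does; and otherwise $R_\gamma$ is trivial. Let $\tau_\gamma>\theta_\gamma$ be regular in $K$ and so large that the double power set of the transitive closure of $\bA_\gamma*\dot R_\gamma$ lies in $K|\tau_\gamma$. Let $E_\gamma$ be an extender on the sequence of $K$ with critical point $\sigma_\gamma$ and index above $\tau_\gamma$, and fix $\chi_\gamma$ above that index. Let
$$j\colon K\to M=\Ult(K,E_\gamma|\tau_\gamma),\qquad U_\gamma=\{A\subset K|\sigma_\gamma\colon\dot R_\gamma\in j(A)\}.$$
Then $M|\tau_\gamma=K|\tau_\gamma$, and $j$ extends to $j\colon W_\gamma\to M[\Gamma_\gamma]$. Almost every $t$ is an $\bA_\gamma$-name for a forcing, whose value we denote by $R_{(t)}$. We let $R'_\gamma=R_{(t_\gamma)}$ if $R_\gamma$ is nontrivial and $t_\gamma$ names a safe forcing. Otherwise $R'_\gamma$ is trivial.

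Finally, work in the extension of $W_\gamma$ by $R'_\gamma$. A {\em record} is a triple $(Y,I,\xi)$ such that $Y\prec K_\gamma$ is countable, $I$ fits $Y$ at $\gamma$, and $\xi$ is an ordinal of $Q^I$. A condition in $\bS_\gamma$ is a sequence of records $(Y_\nu,I_\nu,\xi_\nu)$, indexed by a closed bounded subset of $\omega_1$, such that $Y_\nu\cap\omega_1=\nu$ and the $Y_\nu$ form a continuous increasing chain. The order is end extension. This completes the definition of $W$.

\begin{lemma}\label{easy}
{\rm (a)} In $K$, $\omega_1$ is $0$-positive.

{\rm (b)} Work in the extension of $W_\gamma$ by $R'_\gamma$, and suppose that $\omega_1$ is weakly $\gamma$-positive. Let $\cX\prec(H_\Omega,\in,K|\Omega)$ be countable with $\bS_\gamma,\gamma,\theta\in\cX$, and let $X=\cX\cap K$. Suppose that $(X\cap K|\theta,I)$ is ready at $\gamma$, and that $\xi\geq\theta^X$ is an ordinal of $Q^I$. Then every $s\in\bS_\gamma\cap\cX$ has an $\cX$-generic extension with last record $(X\cap K_\gamma,I,\xi)$. This extension forces that $(X\cap K|\theta,I)$ is good at $\gamma+1$.
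\end{lemma}

{\sc Proof.} (a) Let ${\cal S}$ consist of all sets $\Hull^{K|\chi}(\emptyset)\cap K|\kappa$. If $Y\cap K|\kappa\in{\cal S}$, then $Y$ and the empty iteration form a good pair at $0$. Suppose that ${\cal S}$ is not stationary, and let $F$ be the least function witnessing this. For large $\chi$, both ${\cal S}$ and $F$ are definable in $K|\chi$. Then $\Hull^{K|\chi}(\emptyset)\cap K|\kappa$ is closed under $F$, a contradiction.

(b) By weak positivity, every countable subset of $K_\gamma$ is contained in the first entry of some record. So along a descending sequence below $s$ which meets all dense sets of $\cX$ inside $\cX$, the first entries have union $X\cap K_\gamma$. Add the given record on top. \done{Lemma \ref{easy}}

Here is the key lemma.

\begin{lemma}\label{key}
{\rm (a)} In $W_\gamma$, $R_{(t)}$ is safe for $U_\gamma$-almost all $t$.

{\rm (b)} If $\alpha\leq\gamma<\kappa$ and $B$ is $\alpha$-positive in $W_\alpha$, then $B$ is $\gamma$-positive in $W_\gamma$.
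\end{lemma}

{\sc Proof} of Theorem \ref{main} from Lemma \ref{key}. The set $\omega_1$ is $\gamma$-positive for every $\gamma$, so each $W_\gamma$ preserves $\omega_1$. Hence direct limits are taken at $\kappa$ and at all points of cofinality $\omega_1$, and $\bP_\kappa$ is $\kappa$-c.c.\ in $K[\vec t\,]$. It follows that every subset of $\omega_1$ in $W$ lies in some $W_\gamma$. So $W$ preserves $\omega_1$, and by Lemma \ref{key}(b) every $\gamma$-positive set of $W_\gamma$ is stationary in $W$.

For $\nu\in C_0$, let $N_\nu$ be the base model of $I^0_\nu$, and put $f(\nu)=b(N_\nu)$. Put $f(\nu)=0$ for other $\nu$.

\bigskip
{\bf Claim 1.} Let $Z\prec K|\theta$ be countable in an $\omega_1$-preserving generic extension of $W$, and let $\nu=Z\cap\omega_1$. Suppose that $Z$ obeys every $\beta\in Z\cap\kappa$. Then $\bar Z\unlhd Q^I$ for a marked iteration $I$ of $N_\nu$ such that, for each $\beta\in Z\cap\kappa$, $I=I^\beta_\nu\conc J_\beta$ with $J_\beta$ above $\sigma_\beta^Z$ and bounded by $\xi^\beta_\nu$.

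\bigskip
{\sc Proof.} By (F3), the iterations $I^\beta_\nu$, $\beta\in Z\cap\kappa$, extend one another, and their union $I$ has the stated form. Fix $\beta$. Some map $\rho\in W_{\beta+1}$ on the last model of $I^\beta_\nu$ matches $Z\cap K_\beta$. Its range is covered by a set in $K$ of size less than $\sigma_\beta^{+\omega}$. Lemma \ref{real}, applied to $J_\beta$ with $\eta=\sigma_\beta^Z$, gives an embedding of $Q^I$ which agrees with $\pi_Z$ on the collapse of $Z\cap K_\beta$. Now apply Lemma \ref{compare}. \done{Claim 1}

Club many $Z$ obey every $\beta\in Z\cap\kappa$. By Claim 1 and Lemma \ref{bound}, these satisfy $\otp(Z\cap\theta)<f(Z\cap\omega_1)$. So $f$ is as desired.

It remains to prove $\BMM$. By \cite{Ba}, it suffices to show that $\varphi(A)$ holds in $W$ whenever $\varphi$ is $\Sigma_1$, $A\subset\omega_1$, and some stationary preserving $P\in W$ forces $\varphi(A)$. Fix such $\varphi$, $A$ and $P$.

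\bigskip
{\bf Claim 2.} If $\varphi(A)$ is considered at stage $\gamma$, then $R_\gamma$ forces $\varphi(A)$.

\bigskip
{\sc Proof.} Otherwise no admissible forcing of $W_\gamma$ forces $\varphi(A)$, and $R'_\gamma$ is trivial. Work in $W_\gamma$. Take the quotient forcing which leads from $W_\gamma$ to $W$, below a condition forcing that $\dot P$ is stationary preserving and forces $\varphi(A)$. Let $R$ be this quotient followed by $\dot P$. Then $R$ forces $\varphi(A)$, so $(R,\theta)$ is not admissible for any $\theta$.

For $r,\chi,a$ as in Definition \ref{adm}, let $\zeta_{r,\chi,a}(y,I)$ be the least $\xi$ such that $(\star)_{r,\chi,a}(y,I,\xi)$ holds, or $\infty$ if there is none. For each $I$, fix a map $e_I$ from $\omega$ onto the ordinals of $Q^I$. By (3) and the failure of admissibility, for every $\theta$ there are a function $\zeta=\zeta_{r,\chi,a}$ and $n<\omega$ such that stationarily many $Y\prec K|\theta$ belong to a good pair $(Y,I)$ with
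$$\theta^Y=e_I(n)<\zeta(Y\cap K_\gamma,I).$$
There is only a set of such functions $\zeta$. So one pair $(\zeta,n)$ works for unboundedly many $\theta$. Fix it, and fix $r,\chi,a$ with $\zeta=\zeta_{r,\chi,a}$.

Force with $R$ below $r$, and let
$$B=\{\nu\in C_\gamma\colon\xi^\gamma_\nu<\zeta(Y^\gamma_\nu,I^\gamma_\nu)\}.$$
Lemma \ref{easy}(b), with $\xi=e_I(n)$, shows that $\bS_\gamma$ forces $B$ to be $(\gamma+1)$-positive. So $B$ is stationary at the end of the iteration, and it remains so after forcing with $P$.

In the $R$-extension, take a countable $\cZ\prec(H_\chi,\in,K|\chi)$ containing $a$, $\gamma$ and the generic filters, such that $\nu=\cZ\cap\omega_1\in B$ and $Z=\cZ\cap K$ obeys every $\beta\in Z\cap\kappa$. The record $(Y^\gamma_\nu,I^\gamma_\nu,\xi^\gamma_\nu)$ lies in $W_\gamma$. By Claim 1, some condition in the generic filter witnesses $(\star)_{r,\chi,a}$ for this record. Thus $\zeta(Y^\gamma_\nu,I^\gamma_\nu)\leq\xi^\gamma_\nu$, contrary to $\nu\in B$. \done{Claim 2}

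The $R_\gamma$-extensions of $W_\gamma$ and $M[\Gamma_\gamma]$ have the same subsets of $\omega_1$. By \L o\'s's theorem and Lemma \ref{key}(a), there is therefore a set $D_\gamma\in U_\gamma$, chosen in $K$, such that $\bA_\gamma$ forces the following for all $t\in D_\gamma$: $R_{(t)}$ is safe, and it forces the statement considered at $\gamma$ if $R_\gamma$ does. By genericity, $t_\gamma\in D_\gamma$ for all but finitely many $\gamma$. Since $\varphi(A)$ is considered infinitely often, it holds in some $W_{\gamma+1}$, and hence in $W$. \done{Theorem \ref{main}}

{\sc Proof} of Lemma \ref{key}. We argue by induction on $\gamma$. Throughout, $\theta$ is above all the $\theta_\beta$ involved, $\Omega$ is much larger than $\theta$, and hulls are taken in $K|\Omega$. All our countable $X\prec K|\Omega$ contain $\theta$ and the construction up to the stage in question. This includes names for functions which choose the clubs of Definition \ref{adm} for $\chi=\chi_\beta$. We say that $X$ is {\em generic} for a forcing, with generic filter $\Gamma$, if $X[\Gamma]\cap K=X$.

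Suppose that $I$ fits $X\cap K|\theta$. We say that $(X',I')$ {\em continues} $(X,I)$ if:
\begin{itemize}
\item $X'=\Hull(X\cup(X'\cap K|\delta))$ for some $\delta\in X\cap\kappa$;
\item $I'=I\conc J$, where $J$ is bounded by $\theta^X$;
\item every embedding $\rho$ of $Q^I$ which matches $X$ has the form $\rho'\circ k^J$, where $\rho'$ is an embedding of $Q^{I'}$ which matches $X'$.
\end{itemize}
As $\kappa$ is inaccessible, we then have $\sup(X'\cap\kappa)=\sup(X\cap\kappa)$.

\bigskip
{\bf Claim 3.} In this situation, $\theta^{X'}\leq k^J(\theta^X)$. Hence continuing is transitive.

\bigskip
{\sc Proof.} Fix $\rho$ and $\rho'$, and write $k=k^J$. Each element of $X'\cap\theta$ has the form $\pi_X(h)(\pi_{X'}(z))$, where $h\in\bar X$ maps $\bar X|\delta^X$ into $\theta^X$. By (3), $h\in Q^I$. Send this element to $k(h)(z)$. Given $h$ and $h'$, let $A=\{x\colon h(x)<h'(x)\}$. Then $\pi_X(A)=\rho(A)=\rho'(k(A))$ and $\pi_{X'}(z)=\rho'(z)$. So $\pi_{X'}(z)\in\pi_X(A)$ iff $z\in k(A)$. The same holds with $=$ for $<$. Our map is therefore well defined and order preserving. \done{Claim 3}

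In $W_\gamma$, let $\Phi(t,a,X,I,r)$ say that $r\in R_{(t)}$ and that some $q\leq r$ forces the following.
\begin{quote}
Some $(X',I')$ continues $(X,I)$ with $\delta=\sigma_\gamma$, in such a way that $t,a\in X'$, $X'$ is generic for $\bA_\gamma*t$, and $(X'\cap K|\theta,I')$ is ready at $\gamma$.
\end{quote}

{\bf Claim 4.} Work in $W_\gamma$. Suppose that $X$ is generic for $\bA_\gamma$, that $(X\cap K|\theta,I)$ is good at $\gamma$, and that $r\in R_\gamma\cap X[\Gamma_\gamma]$ and $a\in X\cap K|\tau_\gamma$. Then
$$M[\Gamma_\gamma]\models\Phi(\dot R_\gamma,a,j(X),I,r),$$
where $j$ is applied to the suppressed parameters.

\bigskip
{\sc Proof.} Write $\sigma,\tau,E,R$ for $\sigma_\gamma,\tau_\gamma,E_\gamma,R_\gamma$. The model $X[\Gamma_\gamma]$ contains the club which admissibility provides for $r$, $\chi_\gamma$ and $(E,\tau,\dot R,a)$. So some $q\leq r$ witnesses $(\star)$ for $(X\cap K_\gamma,I,\theta_\gamma^X)$. Force with $R$ below $q$, and let $Z$ and $J$ be as in $(\star)$. Put $Z_0=Z\cap K|\tau$ and
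$$X'=\{j(h)(z)\colon h\in X,\ z\in Z_0\}.$$
This is the hull of $j(X)\cup Z_0$, because $j(X)=j''X$. Both $Z_0$ and $J$ have names in $K|\tau$, so $X'$ and $J$ lie in the $R$-extension of $M[\Gamma_\gamma]$.

If $j(h)(z)\in K|\tau$, then we may take $h\in X\cap K_\gamma\subset Z$, and $j(h)(z)$ is definable from $h$, $z$, $E$ and $\tau$. Hence $X'\cap K|\tau=Z_0$. In particular, $X'\cap K|\sigma=X\cap K|\sigma$. Also, $X'$ is generic for $\bA_\gamma*\dot R$, since $Z$ is and since all dense sets lie in $K|\tau$.

Let $F=\pi_Z^{-1}(E)|\tau^Z$. As $Z\cap K_\gamma=X\cap K_\gamma$, the natural map from $\bar X$ to $\bar X'$ is the ultrapower by $F$. The models $\bar Z$, $\bar X$, $Q^I$ and $Q^J$ have the same subsets of $\sigma^X$, and $\bar Z\unlhd Q^J$. So $F$ is a restriction of a total extender on the sequence of $Q^J$. Since $\sigma^X>\delta_\gamma^X$, appending $(\theta_\gamma^X,J,F)$ to $I$ gives a marked iteration $I'$.

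If $\rho$ matches $j(X)$, set
$$\rho'([z,h])=\rho(h)(\pi_{X'}(z)).$$
This is an elementary map on $Q^{I'}=\Ult(Q^I,F)$. It matches $X'$, because $Q^I$ and $\bar X$ have the same functions from $\sigma^X$ into proper initial segments of $\bar X|\kappa^X$. As $\theta_\gamma^X<\theta^X$, the pair $(X',I')$ continues $(j(X),I)$.

We check readiness. We have just seen (F1). The new $\lambda_i$ is $j(\sigma)^{X'}$, which gives (F2). For (F3), use $X'\cap K|\sigma=X\cap K|\sigma$, together with $\theta_\gamma^X<\theta^X$ and (F4) for $X$. Finally, (F4) follows from Claim 3. \done{Claim 4}

We now prove (a). By \L o\'s's theorem it suffices to show that $R_\gamma$ is safe in $M[\Gamma_\gamma]$. The models $W_\gamma$ and $M[\Gamma_\gamma]$ have the same $\gamma$-positive sets. Let $B$ be one of them, let $r\in R_\gamma$, and let $j(h)(a)$ be a name for a function on $j(K|\theta)$, where $h\in K$ and $a\in K|\tau_\gamma$. Choose $X$ and $I$ as in Claim 4, with $h,a\in X$ and $X\cap\omega_1\in B$. The resulting $X'$ contains $j(h)(a)$ and is generic, so it is closed under the function. The ordinals $j(\theta)$ are unbounded, and (a) follows.

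The successor step of (b) is immediate. The forcing $R'_\gamma$ is safe by definition, and by Lemma \ref{easy}(b), $\bS_\gamma$ turns weakly $\gamma$-positive sets into $(\gamma+1)$-positive ones.

Now let $\gamma^*<\kappa$ be a limit ordinal, and suppose that (b) holds below $\gamma^*$. Fix a condition in $\bA_{\gamma^*}$ and a name for a function on $K|\theta$. By the induction hypothesis we may increase $\alpha<\gamma^*$ so that the stem of the condition lies below $\alpha$. Force with $\bA_\alpha$ below the restriction of the condition. In $W_\alpha$, choose $X_0$ which is generic for $\bA_\alpha$ and contains the condition, the name, $\alpha$ and $\gamma^*$. Do so in such a way that $\nu=X_0\cap\omega_1\in B$ and some pair $(X_0\cap K|\theta,I_0)$ is good at $\alpha$.

For $\alpha\leq\gamma\leq\gamma^*$, a {\em $\gamma$-hull} is a pair $(X,I)\in W_\gamma$ which continues $(X_0,I_0)$ and satisfies:
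\begin{itemize}
\item $\gamma\in X=\Hull(X_0\cup(X\cap K|\delta_\gamma))$;
\item $X$ is generic for $\bA_\gamma$;
\item $(X\cap K|\theta,I)$ is good at $\gamma$.
\end{itemize}
Then $X\cap\omega_1=\nu$, since the base model is that of $I_0$. It suffices to find an extension of our condition which forces that there is a $\gamma^*$-hull.

Put $\Delta_\beta=\Hull(X_0\cup K|\varepsilon_\beta)$. Choose sets $A_\beta\in U_\beta$, for $\alpha\leq\beta<\gamma^*$, such that (T1) holds and (T2) is forced over $W_\alpha$.
\begin{itemize}
\item[(T1)] $A_\beta\subset A$ for every $A\in U_\beta\cap\Delta_\beta$.
\item[(T2)] In $W_\beta$, for all $t\in A_\beta$, $R_{(t)}$ is safe, and it is trivial if $R_\beta$ is. If $(X,I)$ is a $\beta$-hull, $g\in X[\Gamma_\beta]$, and $\Phi(t,\emptyset,X,I,g(t))$ holds for almost all $t$, then it holds for all $t\in A_\beta$.
\end{itemize}
These are fewer than $\sigma_\beta$ requirements on $A_\beta$. Indeed, $X$ and $I$ are given by $X_0$ and names in $K|\varepsilon_\beta$, and $g$ has a name in $\Delta_\beta$. As $\bA_\alpha$ is small, we may assume that $(A_\beta)\in K$. By (T1), this stemless condition extends the corresponding part of the given one. Force with $\bM[\alpha,\gamma^*)$ below it. From now on $\vec t$ means $\vec t\rest\gamma^*$.

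By (T1), every stemless condition on a subinterval of $[\beta,\gamma^*)$ which lies in $\Delta_\beta$ belongs to the generic filter. This has the following consequence.
\begin{quote}
(4) Let $(X,I)$ be a $\gamma$-hull, and let $\gamma\leq\beta\leq\gamma^*$ with $\beta\in X$. If $x\in X[\vec t\,][G_\gamma]$ belongs to a set of size less than $\sigma_\beta$ which lies in $X[\vec t\rest\beta][G_\gamma]$, then $x\in X[\vec t\rest\beta][G_\gamma]$.
\end{quote}
For by Lemma \ref{prikry}(b), a stemless condition in $X[\vec t\rest\beta][G_\gamma]\cap K\subset\Delta_\beta$ decides a name for $x$.

The next claim, with $\gamma=\alpha$ and $\gamma'=\gamma^*$, finishes the proof.

\bigskip
{\bf Claim 5.} Let $\alpha\leq\gamma\leq\gamma'\leq\gamma^*$, and work in $K[\vec t\,][G_\gamma]$. Let $(X,I)$ be a $\gamma$-hull with $\gamma'\in X$, and let $p\in(\bP_{\gamma'}/G_\gamma)\cap X[\vec t\,][G_\gamma]$. Then some $q\leq p$ forces that a $\gamma'$-hull continues $(X,I)$.

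\bigskip
{\sc Proof.} We use induction on $\gamma'$. For the successor step, the induction hypothesis lets us assume that $\gamma'=\gamma+1$. By (T2), $R'_\gamma=R_{(t_\gamma)}$. Write $p=(r,\dot s)$. By (4), $p\in X[\Gamma_\gamma][t_\gamma]$. So $r=g(t_\gamma)$ for some $g\in X[\Gamma_\gamma]$, and we may assume that $g(t)\in R_{(t)}$ for almost all $t$.

Apply Claim 4 to the condition $j(g)(\dot R_\gamma)\in X[\Gamma_\gamma]$. By \L o\'s's theorem and (T2), we get $\Phi(t_\gamma,\emptyset,X,I,r)$. Extend $r$ accordingly, obtaining $(X',I')$. Then extend $\dot s$ by Lemma \ref{easy}(b), with $\xi=\theta^{X'}$. This makes $(X',I')$ a $(\gamma+1)$-hull.

Now let $\gamma'$ be a limit ordinal. By (K2), $\delta_{\gamma'}$ is singular in $K$. So some $\bS_\beta$, $\beta<\gamma'$, collapses the $K$-cofinality of $\gamma'$ to have size at most $\omega_1$. By the induction hypothesis we may therefore assume that $\gamma'$ has cofinality $\omega$ or $\omega_1$ in $W_\gamma$. All earlier stages preserve $\omega_1$. So $\bP_{\gamma'}/G_\gamma$ is the inverse limit in the first case, and the direct limit is dense in it in the second \cite[Chapter X]{Sh}.

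Fix an increasing cofinal sequence $(\eta_i)\in X[\Gamma_\gamma]$ of length ${\rm cf}(\gamma')$. Let $\gamma=\gamma_0<\gamma_1<\cdots$ be elements of $X$ which are cofinal in $\sup\{\eta_i\colon i\in X\}$. Every later hull has the same $\nu$, so the $\gamma_n$ are also cofinal in its intersection with $\gamma'$.

Using the induction hypothesis, construct conditions $q_n\in\bP_{\gamma_n}/G_\gamma$ with $q_{n+1}\rest\gamma_n=q_n$, and names for $X^n$, $I^n$ and $p_n$, starting from $(X^0,I^0)=(X,I)$ and $p_0\leq p$. We arrange that the following is forced.
\begin{itemize}
\item $(X^n,I^n)$ is a $\gamma_n$-hull, and $(X^{n+1},I^{n+1})$ continues it.
\item $p_n\in(\bP_{\gamma'}/G_{\gamma_n})\cap X^n[\vec t\,][G_{\gamma_n}]$, $p_{n+1}\leq p_n$, and $p_n\rest\gamma_{n+1}\in G_{\gamma_{n+1}}$.
\item Every $\bA_{\gamma'}$-name for an ordinal which lies in some $X^m$ is, after interpretation by $\vec t\rest\gamma'$, decided by some $p_n$ with $n\geq m$.
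\end{itemize}
If the cofinality is $\omega_1$, we choose each $p_n$ with bounded support. By (4), the least $i$ such that $\eta_i$ bounds the support is less than $\nu$. So the support is bounded by some $\gamma_m$. In either case the fusion $q$ of the $q_n$ is a condition, and it forces every $p_n$ into the generic filter. Work below $q$, and put $X'=\bigcup_nX^n$ and $I'=\bigcup_nI^n$.

We show that $X'$ is generic for $\bA_{\gamma'}$. Let $x$ be the value of a name for an ordinal in $X'$, and let $p_n$ decide it. By (4), $p_n\in X^n[\vec t\rest\gamma'][G_{\gamma_n}]$. So $x$ is the value of an $\bM[\gamma_n,\gamma')$-name $\dot x\in X^n[\Gamma_{\gamma_n}]$. Take $c\in X^n$ as in Lemma \ref{prikry}(a) for $\dot x$. It belongs to the generic filter, by (T1).

Stems are finite. So there is a least index $i$, with $\eta_i\geq\gamma_n$, such that $d\conc c\rest[\eta_i,\gamma')$ decides $\dot x$ for some $d$ in the generic filter on $\bM[\gamma_n,\eta_i)$. By (4), $i<\nu$. Hence $\eta_i\leq\gamma_m$ for some $m\geq n$. Then $x$ is definable from $\dot x$, $c$ and $\Gamma_{\gamma_m}$, and so $x\in X^m[\Gamma_{\gamma_m}]\cap K=X^m$.

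The sets $X'\cap K|\delta_{\gamma'}$ and $I'$ lie in $W_{\gamma'}$, as the remaining Magidor product adds no such small sets. They determine $X'$. Given $\rho$ matching some $X^n$, take successive maps which match $X^m$ for $m>n$, and pass to the direct limit. The result matches $X'$. It is determined by $\rho$, $I'$ and $X'$, so it lies in $W_{\gamma'}$. Thus $(X',I')$ continues every $(X^n,I^n)$, and (F1) holds.

Clearly $\lambda_i\leq\delta_{\gamma'}^{X'}$ for all $i$. Each $\beta\in X'\cap\gamma'$ belongs to $X^n\cap\gamma_n$ for all large $n$, which gives (F3). Claim 3 then gives (F4). So $(X',I')$ is a $\gamma'$-hull. \hfill $\square$ (Claim 5)

\hfill $\square$ (Lemma \ref{key})

\section{A question.}

The smallness of $K$ is essential to our argument, as (K1) and (K3) are what make Lemma \ref{compare} work. We have no method for bounding the order types of hulls over a ground model with Woodin cardinals. So the following is left open.

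\bigskip
{\bf Question.} Suppose that $\BMM$ holds and that $M_1^\#(X)$ exists for every set $X$. Does club bounding hold?

\end{document}
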